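\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cf}{Cf}
\newcommand{\UBP}{\mathcal{UBP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\title[A short proof of the diagonal unitary integration formula]{A short proof of the graphical integration formula\\ for random diagonal unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Nechita and Singh, which expands the average of a tensor network containing random phase vectors as a weighted sum over uniform block permutations. We choose the weights so that the formula holds in dimension one, and observe that both of its sides factor over the coordinates. This proves the formula in every dimension, with weights that are multiplicative from the start. One evaluation of the formula then identifies them with the M\"obius sums of the original statement. The same argument covers random signs.
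\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moments of random tensors are often best computed by drawing them. In Penrose's notation \cite{Pen71}, a tensor is a box and a contraction is a wire, and an integration formula becomes a rule for deleting the random boxes and reconnecting their wires. Collins and Nechita gave such rules for Haar unitary matrices \cite{CN10} and for Gaussian tensors \cite{CN11}. Nechita and Singh \cite{NS21} found the rule for random diagonal unitary matrices, or equivalently for vectors of independent uniform phases, and applied it to quantum states and channels with diagonal symmetry.

This note gives a simpler proof of their main result \cite[Theorem 4.8]{NS21}, together with the product formula for its weights \cite[Lemma 2.22]{NS21}. The notation is explained in Sections \ref{sec:comb} and \ref{sec:diag}.

\begin{theorem*}
Let $u\in\mathbb C^d$ have independent uniform phases as entries, and let $\D$ be a diagram with $n$ copies of $u$ and $n$ copies of $\bar u$. Then
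$$\E_u\D=\sum_{\pi\in\UBP_n}\Cf_{\mathcal U}(\pi)\,\D_\pi,\qquad \Cf_{\mathcal U}(\pi)=\prod_{B\in\pi}c_{|B|/2},$$
where $\UBP_n$ is the set of uniform block permutations and $(c_1,c_2,\ldots)=(1,-1,4,-33,456,\ldots)$.
\end{theorem*}

The proof in \cite{NS21} expands the average in auxiliary \emph{injective} diagrams, converts these to ordinary diagrams by M\"obius inversion, and collects terms. The weights are then evaluated in three further steps. A lemma on inverse semigroups reduces the M\"obius function of $\UBP_n$ to that of the partition lattice, Weisner's theorem computes the latter, and a count of refinements gives multiplicativity.

A second route is available from the theory of cumulants. One applies the moment--cumulant formula \cite{LS59,Spe83} to the entries of $u$ and $\bar u$. Cumulants with unequal numbers of $u$'s and $\bar u$'s vanish by rotation invariance; the resulting expansion is recorded in \cite[Section 2]{CGL24}. One then invokes the theorem that mixed cumulants of independent variables vanish, and finally matches the remaining products of cumulants with $\Cf_{\mathcal U}$.

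Our proof starts from the case $d=1$. There $\D$ does not depend on $u$ and every $\D_\pi$ equals $\D$, so the formula only says that the weights add up to $1$. We take this as the definition of the numbers $c_n$. The general case is the product of $d$ copies of the scalar one, and the whole computation is the display \eqref{eq:chain}. It needs no injective diagrams, no values of a M\"obius function, no joint cumulants and no vanishing theorem. A M\"obius function enters only at the end, through its definition, because the weights of \cite{NS21} are stated in terms of it.

The devices we use are classical. The $c_n$ are cumulants of a single phase, and defining cumulants recursively from moments is standard (see the review in \cite{MNS23}). Splitting a sum over partitions along independent groups of variables is the step behind the usual inductive proof that mixed cumulants vanish. Our contribution is the observation that this one step, applied to one sequence of numbers, already gives the theorem and the multiplicativity of its weights.

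Sections \ref{sec:comb} and \ref{sec:diag} set up the weights and the diagrams. Section \ref{sec:complex} proves the theorem and derives the explicit values of the weights, and Section \ref{sec:real} treats random signs. No result of \cite{NS21} is used in the proofs.

\section{Combinatorial prerequisites}\label{sec:comb}

\subsection*{Uniform block permutations}

Write $[n]=\{1,\ldots,n\}$, and let $L_{n,m}=\{1,\ldots,n\}\sqcup\{\bar 1,\ldots,\bar m\}$. We call the elements of this set \emph{legs}. For a set $S$ of legs, $p(S)$ and $q(S)$ denote its numbers of unbarred and barred legs.

\begin{definition}
A set $S$ of legs is \emph{balanced} if $p(S)=q(S)$. We write $\UBP(S)$ for the set of partitions of $S$ into balanced blocks, and $\UBP_n=\UBP(L_{n,n})$. The empty set has one partition, with no blocks. We write $\rho\le\pi$ if every block of $\rho$ lies in a block of $\pi$.
\end{definition}

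In \cite{NS21}, a uniform block permutation is a triple $(\alpha,\beta,f)$, where $\alpha,\beta$ are partitions of $[n]$ and $f:\alpha\to\beta$ is a size-preserving bijection. Such a triple is the same thing as the element of $\UBP_n$ with blocks $a\cup\overline{f(a)}$, $a\in\alpha$; this is the usual picture of \cite{AO08}. The order of \cite[Definition 2.14]{NS21} then becomes the refinement order above.

\subsection*{The weights}

\begin{definition}\label{def:w}
For a partition $\pi$ into balanced blocks, put $w(\pi)=\prod_{B\in\pi}c_{|B|/2}$, where the numbers $c_1,c_2,\ldots$ are determined by
\begin{equation}\label{eq:norm}
\sum_{\pi\in\UBP_n}w(\pi)=1\qquad\text{for all }n\ge1.
\end{equation}
\end{definition}

This is a valid recursion: the one-block partition contributes $c_n$, and all other terms involve only $c_1,\ldots,c_{n-1}$.

\begin{lemma}\label{lem:scalar}
Let $z$ be uniform on the unit circle. For every set $S$ of legs,
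$$\E\big[z^{p(S)}\bar z^{\,q(S)}\big]=\sum_{\pi\in\UBP(S)}w(\pi).$$
\end{lemma}

\begin{proof}
If $S$ is balanced, both sides are $1$, by $|z|=1$ and \eqref{eq:norm} (or trivially, if $S$ is empty). Otherwise the expectation is $0$, and the sum is empty because a disjoint union of balanced sets is balanced.
\end{proof}

\subsection*{The M\"obius form of the weights}

We recall how the weights are defined in \cite[Definition 2.20]{NS21}. Let $Z$ be the matrix indexed by $\UBP_n$ with $Z_{\rho\pi}=1$ if $\rho\le\pi$ and $Z_{\rho\pi}=0$ otherwise. It is unitriangular if finer partitions are listed first. The M\"obius function $\mu_{\mathcal U}$ is by definition its inverse, and
\begin{equation}\label{eq:Cf}
\Cf_{\mathcal U}(\pi):=\sum_{\rho\le\pi}\mu_{\mathcal U}(\rho,\pi),\qquad\text{that is,}\qquad \Cf_{\mathcal U}=\mathbf 1Z^{-1},
\end{equation}
where $\mathbf 1$ is the all-ones row vector.

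\begin{remark}
For $\rho=(\alpha',\beta',f')\le\pi=(\alpha,\beta,f)$, the summand in \eqref{eq:Cf} is also written in \cite{NS21} as $\mu_\Pi(\alpha',\alpha)$, the M\"obius function of the lattice of partitions of $[n]$. The two agree because the intervals $[\rho,\pi]$ and $[\alpha',\alpha]$ are isomorphic. Indeed, $B\mapsto B\cap[n]$ matches the blocks of $\rho$ with those of $\alpha'$, and each interval consists of all ways of merging these blocks within the blocks of its top element.
\end{remark}

\section{Diagrammatic notation for tensors}\label{sec:diag}

Let $\D$ be a tensor network containing $n$ boxes $u\in\mathbb C^d$ and $m$ boxes $\bar u$. Deleting these boxes leaves a fixed tensor $\D^\circ$, with new open wires labelled by $L=L_{n,m}$. For $i:L\to[d]$, let $\D^\circ_i$ be the result of putting the index $i(\ell)$ on each wire $\ell\in L$. Any other open wires of $\D$ stay open. Then
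\begin{equation}\label{eq:D}
\D=\sum_{i:L\to[d]}u^i\,\D^\circ_i,\qquad\text{where}\quad u^i:=\prod_{a=1}^nu_{i(a)}\prod_{b=1}^m\bar u_{i(\bar b)}.
\end{equation}

For a partition $\pi$ of $L$, the diagram $\D_\pi$ is obtained from $\D^\circ$ by joining the wires of each block at a common vertex. Joined wires carry the same index, so
\begin{equation}\label{eq:Dpi}
\D_\pi=\sum_{i\in\ker\pi}\D^\circ_i,\qquad\text{where}\quad\ker\pi:=\{i:L\to[d]\ :\ i\text{ is constant on each block of }\pi\}.
\end{equation}
For $\pi=(\alpha,\beta,f)$, this is the diagram $\D_{(\alpha,\beta,f)}$ of \cite[Definition 4.3]{NS21}.

\section{The integration formula --- complex phases}\label{sec:complex}

A \emph{random phase vector} is a vector $u\in\mathbb C^d$ whose entries are independent and uniform on the unit circle.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $u\in\mathbb C^d$ be a random phase vector, and let $\D$ be a diagram with $n$ boxes $u$ and $m$ boxes $\bar u$. If $n\ne m$, then $\E_u\D=0$. If $n=m$, then
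$$\E_u\D=\sum_{\pi\in\UBP_n}\Cf_{\mathcal U}(\pi)\,\D_\pi.$$
Moreover, $\Cf_{\mathcal U}(\pi)=w(\pi)=\prod_{B\in\pi}c_{|B|/2}$ for all $\pi\in\UBP_n$.
\end{theorem}

\begin{proof}
Fix $i:L\to[d]$, and let $S_k=i^{-1}(k)$ be the set of legs carrying the index $k$. Choosing a partition $\pi_k\in\UBP(S_k)$ for each $k$ is the same as choosing one partition $\pi=\pi_1\cup\cdots\cup\pi_d\in\UBP(L)$ with $i\in\ker\pi$, and then $w(\pi)=\prod_kw(\pi_k)$. Hence, by independence and Lemma \ref{lem:scalar},
\begin{equation}\label{eq:chain}
\E\,u^i=\prod_{k=1}^d\E\big[u_k^{p(S_k)}\bar u_k^{\,q(S_k)}\big]=\prod_{k=1}^d\ \sum_{\pi_k\in\UBP(S_k)}w(\pi_k)=\sum_{\substack{\pi\in\UBP(L)\\ i\in\ker\pi}}w(\pi).
\end{equation}
Multiply by $\D^\circ_i$ and sum over $i$. By \eqref{eq:D} and \eqref{eq:Dpi}, we get $\E_u\D=\sum_{\pi\in\UBP(L)}w(\pi)\D_\pi$. This sum is empty if $n\ne m$.

It remains to see that $w=\Cf_{\mathcal U}$ on $\UBP_n$. Neither function depends on $d$, so we may take $d=n$. Given $\kappa\in\UBP_n$, which has at most $n$ blocks, choose $i$ whose nonempty level sets are the blocks of $\kappa$. Then $u^i=1$, and \eqref{eq:chain} reads $1=\sum_{\pi\le\kappa}w(\pi)$. Thus $wZ=\mathbf 1$, and $w=\mathbf 1Z^{-1}=\Cf_{\mathcal U}$.
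\end{proof}

\begin{remark}
If the product form of the weights is not wanted, one can even skip Definition \ref{def:w}. Let $\kappa$ be the partition of $L_{n,n}$ into the nonempty level sets of $i$. The coefficient of $\D^\circ_i$ in $\sum_\pi\Cf_{\mathcal U}(\pi)\D_\pi$ is the sum of $\Cf_{\mathcal U}(\pi)$ over the $\pi\in\UBP_n$ refining $\kappa$. If $\kappa\in\UBP_n$, this sum is $1$, since $\Cf_{\mathcal U}Z=\mathbf 1$. Otherwise it is empty. In both cases it equals $\E\,u^i$. This check is the transpose of the inversion performed in \cite{NS21}, and it leaves the weights to be computed.
\end{remark}

The proof is now complete. For use in computations, we also recover the generating function and the closed formula given in \cite[Section 2]{NS21}.

\begin{proposition}\label{prop:values}
For all $n\ge1$,
\begin{equation}\label{eq:rec}
\sum_{k=1}^n\binom{n-1}{k-1}\binom nk c_k=1.
\end{equation}
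Consequently, as formal power series, $\sum_{n\ge1}c_nx^n/n!^2=\log\sum_{n\ge0}x^n/n!^2$, and
$$c_n=n!^2\sum_{m_1+2m_2+\cdots+nm_n=n}\frac{(-1)^{r-1}(r-1)!}{\prod_{j=1}^n m_j!\,(j!)^{2m_j}},\qquad\text{where } r=m_1+\cdots+m_n.$$
\end{proposition}

\begin{proof}
Sort the terms of \eqref{eq:norm} by the block containing the leg $1$. There are $\binom{n-1}{k-1}\binom nk$ such blocks of size $2k$, and the weights of the partitions of the remaining legs add up to $1$. This gives \eqref{eq:rec}.

Put $F=\sum_{n\ge0}x^n/n!^2$ and $C=\sum_{n\ge1}c_nx^n/n!^2$. Multiplied by $n/n!^2$, equation \eqref{eq:rec} becomes
$$\sum_{k=1}^n\frac{k\,c_k}{k!^2}\cdot\frac1{(n-k)!^2}=\frac n{n!^2}.$$
So $C'F=F'$, and $C=\log F$ because $C(0)=0$. The closed formula follows by applying the multinomial theorem to $\log F=\sum_{r\ge1}(-1)^{r-1}(F-1)^r/r$.
\end{proof}

\begin{example}
The set $\UBP_2$ consists of two pairings and the one-block partition. As $c_1=1$, equation \eqref{eq:norm} gives $2+c_2=1$, and so
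$$\E[u_iu_j\bar u_k\bar u_l]=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{jk}\delta_{kl}.$$
The set $\UBP_3$ consists of six pairings, nine partitions with two blocks, and the one-block partition. Hence $6-9+c_3=1$ and $c_3=4$. Continuing with \eqref{eq:rec} gives $c_4=-33$ and $c_5=456$.
\end{example}

\section{The integration formula --- real signs}\label{sec:real}

Let $s\in\{\pm1\}^d$ have independent uniform entries, and let $\D$ be a diagram with $N$ boxes $s$. The legs are now $L=[N]$, and \eqref{eq:D} holds with $s^i=\prod_{\ell\in L}s_{i(\ell)}$ in place of $u^i$. Let $\Pi^{(2)}(S)$ be the set of partitions of $S$ into blocks of even size, and write $\Pi^{(2)}_{2n}=\Pi^{(2)}([2n])$. The weights of \cite[Definition 2.21]{NS21} are
$$\Cf_\Pi(\pi):=\sum_{\rho\in\Pi^{(2)}_{2n},\ \rho\le\pi}\mu_\Pi(\rho,\pi).$$
Any coarsening of an even partition is even, so $\mu_\Pi$ restricts to the M\"obius function of $\Pi^{(2)}_{2n}$. Therefore $\Cf_\Pi=\mathbf 1Z^{-1}$, where $Z$ is now the order matrix of $\Pi^{(2)}_{2n}$.

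As in Definition \ref{def:w}, put $v(\pi)=\prod_{B\in\pi}t_{|B|/2}$, and determine $t_1,t_2,\ldots$ by requiring that $v$ add up to $1$ on each $\Pi^{(2)}_{2n}$. We obtain \cite[Theorem 5.5]{NS21}, again with its product formula.

\begin{theorem}\label{thm:real}
If $N$ is odd, then $\E_s\D=0$. If $N=2n$, then
$$\E_s\D=\sum_{\pi\in\Pi^{(2)}_{2n}}\Cf_\Pi(\pi)\,\D_\pi,\qquad\text{and}\qquad\Cf_\Pi(\pi)=\prod_{B\in\pi}t_{|B|/2}.$$
\end{theorem}

\begin{proof}
For $S\subseteq L$ we have $\E\,s_k^{|S|}=\sum_{\pi\in\Pi^{(2)}(S)}v(\pi)$, since both sides are $1$ for even $|S|$ and $0$ for odd $|S|$. Given $i:L\to[d]$, multiply these identities over the sets $S_k=i^{-1}(k)$, as in \eqref{eq:chain}:
$$\E\,s^i=\sum_{\substack{\pi\in\Pi^{(2)}(L)\\ i\in\ker\pi}}v(\pi).$$
Summing against $\D^\circ_i$ gives $\E_s\D=\sum_{\pi\in\Pi^{(2)}(L)}v(\pi)\D_\pi$, which is an empty sum for odd $N$. For $N=2n$, take $d=n$ and let the nonempty level sets of $i$ be the blocks of an arbitrary $\kappa\in\Pi^{(2)}_{2n}$. This gives $vZ=\mathbf 1$, so $v=\Cf_\Pi$.
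\end{proof}

\begin{example}
Sorting by the block containing $1$ gives $\sum_{k=1}^n\binom{2n-1}{2k-1}t_k=1$. The first values are $t_1=1$, $t_2=-2$, $t_3=16$ and $t_4=-272$.
\end{example}

\section{Conclusions}

Both graphical calculi of \cite{NS21} follow from their one-dimensional cases by the distributive law. The proof of Theorem \ref{thm:main} uses only the independence of the entries and the moments $\E[u_k^p\bar u_k^{\,q}]=\delta_{pq}$ for $p\le n$ and $q\le m$. It therefore applies unchanged to independent uniform $M$-th roots of unity with $M>\max(n,m)$, which recovers the discrete version noted in \cite[Remark 4.11]{NS21}.

\end{document}
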